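\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tO}{\tilde{O}}
\newcommand{\kth}{\ensuremath{k^{\mathrm{th}}}}

\begin{document}

\title{Higher Order Abstract Voronoi Diagrams\\ in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study the construction of higher-order Voronoi diagrams outside the Euclidean metric, in the framework of abstract Voronoi diagrams with bisectors of constant complexity. For $n$ sites and every $1\le k<n$, we compute the \kth-order diagram in $O(k(n-k)+n\log n)$ expected time, which is optimal in the worst case. The best previous bound was $O(k(n-k)\log^2 n+n\log^3 n)$. An optimal algorithm was known for points in the Euclidean plane, but it relies on the lifting map and on precomputed decision trees. Our algorithm is explicit and uses only the bisectors. It applies, for example, to points under $L_p$ metrics and convex distance functions, to additively weighted points, and to disjoint line segments.
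\end{abstract}

\section{Introduction}

Someone who looks for a hospital or a park often wants a choice among several, and rarely measures the way to them as a straight line between two points. A street grid imposes the $L_1$ metric, waiting times add weights to the facilities, and a park is better described by a polygon than by a point. For a set $S$ of $n$ sites, the \emph{\kth-order Voronoi diagram} $V_k(S)$ divides the plane according to the set of the $k$ nearest sites, and so lists the choices for all locations at once.

Gemsa, Lee, Liu and Wagner~\cite{GLLW} studied this diagram in the city metric, that is, the $L_1$ metric with a fast transportation network of complexity $c$. They bounded its size by $O(k(n-k)+kc)$, and computed it in $O(k^2(n+c)\log(n+c))$ time by first building all diagrams of lower order. A gap between size and running time is typical of non-Euclidean settings. We ask whether some general method builds $V_k(S)$ in time proportional to its worst-case size, apart from the cost of sorting.

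For points in the Euclidean plane this question took four decades. Lee~\cite{Lee} proved the size bound $O(k(n-k))$ and gave an $O(k^2n\log n)$-time algorithm. A long series of improvements, including \cite{CE,AGSS,ABMS,Chan00}, led to Ramos's bound of $O(n\log n+nk2^{O(\log^*k)})$~\cite{Ramos}. Chan, Cheng and Zheng~\cite{CCZ} finally reached the optimal expected time $O(k(n-k)+n\log n)$.

Other sites and metrics are usually treated together as \emph{abstract Voronoi diagrams}~\cite{Klein}, which are defined by their bisectors alone. The framework includes points under $L_p$ metrics and convex distance functions, additively weighted points with nonempty regions, disjoint line segments, and disjoint convex polygons of constant size. Lee's size bound remains valid~\cite{BCKLPZ}. Bohler, Liu, Papadopoulou and Zavershynskyi~\cite{BLPZ} gave algorithms with expected running times $O(kn^{1+\varepsilon})$ and $O(n^22^{\alpha(n)}\log n)$. Bohler, Klein and Liu~\cite{BKL} obtained $O(k(n-k)\log^2n+n\log^3n)$, which is still the best bound for general $k$; see~\cite{BOP}. For some concrete distances, Liu~\cite{Liu} recently gave optimal data structures for the related problem of $k$ nearest neighbor queries.

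The optimal Euclidean algorithm does not transfer to this framework. It lifts the sites to planes, verifies a candidate diagram with dynamic convex hulls, and uses a count of algebraic sign patterns to guess the candidate. Abstract bisectors offer none of these tools. Moreover, its dependence on $k$ comes from shallow cuttings, for which we know of no $O(n\log n)$-time construction in the abstract setting.

\begin{table}[tb]
\caption{Euclidean and abstract \kth-order Voronoi diagrams. Most running times are expected. The result of this paper is marked by $^\dag$.}\label{tb-comparison}
\centering\small
\begin{tabular}{|l||l|l|}
\hline
 & Euclidean points & Abstract\\
\hline\hline
size & $O(k(n-k))$ \cite{Lee} & $O(k(n-k))$ \cite{BCKLPZ}\\
\hline
order by order & $O(k^2n+n\log n)$ \cite{AGSS} & $O(k^2n+n\log n)$ \cite{JP}\\
\hline
near-optimal & $O(nk2^{O(\log^*k)}+n\log n)$ \cite{Ramos} & $O(k(n-k)\log^2n+n\log^3n)$ \cite{BKL}\\
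\hline
optimal & $O(k(n-k)+n\log n)$ \cite{CCZ} & $O(k(n-k)+n\log n)^\dag$\\
\hline
\end{tabular}
\end{table}

We give an optimal algorithm for abstract diagrams whose bisectors have constant complexity; see Table~\ref{tb-comparison}. The diagram is the overlay of $n$ \emph{contours}, where the contour of a site bounds the area in which that site is among the $k$ nearest. Contours were computed one at a time in \cite{CE,BLPZ}, at a polylogarithmic cost per edge. We compute only a random $1/b$ fraction of them and \emph{use them as separators}. They cut the unknown diagram into cells that involve few sites each, and inside these cells we trace the next, larger sample. The overhead is polylogarithmic in $b$ only, and it is outweighed by a saving that is polynomial in $b$. Since every sample is measured against the final diagram, no constant factor accumulates from stage to stage. Contours and planar separators also appear in~\cite{CCZ}, where they serve to verify a given diagram.

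For the dependence on $k$ we follow Chan's plan~\cite{Chan00} of covering the plane by cells with $O(k)$ relevant sites, and we borrow his use of several independent hierarchies of samples. In place of a shallow cutting, we solve a coarse cell only when it contains a witness that the finer cells have failed.

Section~\ref{sec-prelim} describes the model and two known tools. Section~\ref{sec-complexity} proves the structural bounds on contours, cells and conflict lists, and recalls the lower bound. Section~\ref{sec-algorithms} gives an $O(n^2)$-time algorithm for every order, and derives from it the $O(k(n-k)+n\log n)$-time algorithm. Section~\ref{sec-conclusion} discusses what remains open. In particular, our theorem does not cover city metrics with a transportation network, whose bisectors can be closed and of large complexity.

\section{Preliminaries}\label{sec-prelim}

For any two sites $p,q\in S$ we are given a \emph{bisector} $B(p,q)$. It is a simple curve that tends to infinity in both directions and splits the plane into two open domains $D(p,q)$ and $D(q,p)$. We say that $p$ is \emph{closer} than $q$ at the points of $D(p,q)$, and that the two are \emph{equidistant} on $B(p,q)$. For every nonempty $A\subseteq S$, the \emph{Voronoi regions} $\bigcap_{q\in A\setminus\{p\}}D(p,q)$, $p\in A$, must be nonempty and path-connected, and their closures must cover the plane. We use three known consequences of these axioms.

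\begin{description}
\item[(F1)] At every point, ``at least as close as'' is a total preorder on $S$ \cite{Klein,BLPZ}.
\end{description}
A point $x$ is \emph{generic} if it lies on no bisector. For such a point, $N_j(x,A)$ denotes the set of the $j$ nearest sites of $A$. The diagram $V_j(A)$ is the subdivision of the plane according to $N_j(\cdot,A)$.
\begin{description}
\item[(F2)] If $|A|=m$ and $1\le j<m$, then $V_j(A)$ has complexity $O(j(m-j))$ \cite{BCKLPZ}.
\item[(F3)] For $p\notin Q$, every component of the farthest region $\bigcap_{q\in Q}D(q,p)$ is unbounded \cite{MMR,BCKLPZ}.
\end{description}

We assume that the bisectors have \emph{constant complexity}: each consists of $O(1)$ $x$-monotone arcs, and any two cross $O(1)$ times, transversally. As usual, a large closed curve $\Gamma$ represents infinity. It consists of two $x$-monotone arcs, encloses all crossings and $x$-extremal points of the bisectors, and crosses each bisector exactly twice. Its interior is $\Omega$. We treat $\Gamma$ as part of every diagram and do not construct anything outside it.

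Our only primitive takes $O(1)$ sites and returns the trapezoidal decomposition of the arrangement of their bisectors and $\Gamma$, with the order of these sites in each trapezoid. It is assumed to take constant time, as it does for the examples above when the distance has constant description complexity. We also assume general position. The only points on three of the curves are those on $B(p,q)$, $B(q,r)$ and $B(p,r)$ for some $p,q,r$. Apart from this, all crossings and $x$-extremal points have distinct $x$-coordinates.

The \emph{vertices} of $V_j(A)$ are its Voronoi vertices, its crossings with $\Gamma$, and its $x$-extremal points. Its \emph{edges} are the closed $x$-monotone arcs between them. An edge not on $\Gamma$ is a \emph{Voronoi edge}; it lies on the bisector of the two sites of ranks $j$ and $j+1$. The output is this plane graph, with every Voronoi edge labeled by its two sites. Each point that we construct has a canonical \emph{name} made of $O(1)$ site indices and $O(1)$ bits, so equal points can be matched by radix sort.

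In the \emph{trapezoidal decomposition} of a plane graph containing $\Gamma$, vertical \emph{walls} extend upward and downward from every vertex, within $\Omega$, until they hit the graph. Each trapezoid has at most four walls on its boundary. A \emph{$\rho$-sample} of a set contains each element independently with probability $\rho$.

\paragraph{\textbf{Walks in Arrangements.}}
The first tool is due to Har-Peled. We state it with a weaker bound than his $O(\lambda_{t+2}(m+w)\log m)$.

\begin{lemma}[\cite{HP}]\label{lem-walk}
Consider $m$ $x$-monotone arcs, any two of which meet at most $t=O(1)$ times, and a curve that is revealed online and crosses the arcs $w$ times. The faces of the arrangement that the curve visits can be computed, each when it is entered, in $O((m+w)\log^2(m+w))$ total expected time.
\end{lemma}

\paragraph{\textbf{Kinetic Tournaments.}}
The second tool is a standard use of kinetic tournaments~\cite{BGH}.

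\begin{lemma}\label{lem-kinetic}
Let $|A|=m$, and let $\sigma$ be a vertical segment or an arc of $\Gamma$. The $w$ points at which $\sigma$ meets Voronoi edges of $V_j(A)$ can be listed in order in $O((m+w)\log^3m)$ time.
\end{lemma}
\begin{proof}
Move a point along $\sigma$ and keep two balanced trees, each with a leaf for every site. In the first tree the leaves of the $j$ nearest sites are switched on, and each node stores the farthest such site below it. In the second the other leaves are switched on, and each node stores the nearest. A priority queue holds, for each inner node and for the pair of roots, the next point at which the two competing sites change order. An event for the pair of roots is an output point and switches four leaves.

Consider a node with $m'$ leaves that are switched $w'$ times in total. Its stored site follows the envelope of at most $m'+w'$ partial functions, any two of which cross $O(1)$ times. Since $w=O(m^2)$, Davenport--Schinzel bounds~\cite{SA} show that it changes $O((m'+w')\log m)$ times. There are $O(\log m)$ levels, and each change costs $O(\log m)$. \qed
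\end{proof}

\section{Complexity}\label{sec-complexity}

Section~\ref{sub-contours} shows that the sites relevant to a region can be read off its boundary. Section~\ref{sub-cells} bounds the cells formed by a random set of contours, and Section~\ref{sub-conflict} gives the sampling bounds needed for small and large $k$. Section~\ref{sub-lower} recalls the lower bound.

\subsection{Contours}\label{sub-contours}

\begin{definition}[Contour]
Let $p\in A\subseteq S$ and $1\le j<|A|$. Let $U_p$ be the set of points at which fewer than $j$ sites of $A\setminus\{p\}$ are at least as close as $p$. Let $W_p$ be the set of points at which at least $j$ sites of $A$ are closer than $p$. The \emph{contour} of $p$ in $V_j(A)$ is $\gamma_p=\R^2\setminus(U_p\cup W_p)$.
\end{definition}

Both $U_p$ and $W_p$ are open. Inside $\Gamma$, the contour is the union of the Voronoi edges on bisectors $B(p,\cdot)$. A Voronoi edge belongs to two contours. A Voronoi vertex belongs to three, each of which uses two of its three edges. Hence $\gamma_p$ consists of disjoint simple curves with $U_p$ on one side and $W_p$ on the other, and each of them is closed or crosses $\Gamma$ twice.

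For each site $p$ we fix an \emph{anchor} $a_p$, a generic point of $\Omega$ in the region of $p$ in $V_1(S)$. We obtain it by displacing a vertex of that region symbolically, so that it has an $x$-coordinate of its own. The next lemma is essentially known~\cite{BCKLPZ,BLPZ}.

\begin{lemma}\label{lem-topology}
(i) $U_p$ is connected and contains $a_p$, and every component of $W_p$ is unbounded. (ii) If $\gamma_p$ contains a closed curve, then this curve is all of $\gamma_p$ and $U_p$ lies inside it. (iii) The graph $V_j(A)$ is connected.
\end{lemma}
\begin{proof}
(i) The set $U_p$ is the union of the Voronoi regions of $p$ in $A\setminus Q$, over all $Q\subseteq A\setminus\{p\}$ of size $j-1$. Each of them is connected and contains $a_p$. The set $W_p$ is the union of the sets $\bigcap_{q\in Q}D(q,p)$ over all such $Q$ of size $j$, so (F3) applies.

(ii) The inside of the curve meets $U_p$, as it would otherwise contain a component of $W_p$. By (i) it contains all of $U_p$. Any other curve of $\gamma_p$ therefore lies inside the first one and is closed. By symmetry the first would also lie inside the second, which is impossible.

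(iii) Suppose that a component misses $\Gamma$. Take an edge on its outer boundary, lying on $B(p,q)$ with $D(p,q)$ on the outer side. The curve of $\gamma_p$ through this edge is closed and has $U_p$ on its outside, contradicting (ii). \qed
\end{proof}

From now on, contours refer to $V_k(S)$ unless stated otherwise. For an open topological disc $C\subseteq\Omega$, define its \emph{list}
\[
A_C=\{p\in S \mid \gamma_p\cap\partial C\neq\emptyset \text{ or } a_p\in\overline{C}\}.
\]

\begin{lemma}\label{lem-local}
If no Voronoi edge of $V_k(S)$ meets $\partial C$, then none meets $\overline C$. Otherwise there is an order $j_C$ such that $V_k(S)$ and $V_{j_C}(A_C)$ coincide in a neighborhood of $\overline C$. Given $A_C$ and a point where a Voronoi edge meets $\partial C$, we can compute $j_C$ in $O(|A_C|)$ time.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{lem-topology}(iii). Next suppose that $\gamma_p$ meets $C$ but not $\partial C$. Then $C$ meets both $U_p$ and $W_p$, while the connected set $\partial C$ lies in one of them. The components of $W_p$ are unbounded, so $\partial C\subseteq W_p$. Since $U_p$ is connected, $a_p\in U_p\subseteq C$.

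Thus the contours of the sites outside $A_C$ miss $\overline C$, and hence miss a connected open neighborhood $Y$ of it. Each such site belongs to $N_k(x,S)$ for all generic $x\in Y$ or for none. So $N_k(x,S)\cap A_C$ has a constant size $j_C$ on $Y$, and it equals $N_{j_C}(x,A_C)$. This proves the second claim.

Finally, take a point in the relative interior of the given edge, at or infinitesimally near the given point. If the edge lies on $B(p,q)$, then exactly $j_C-1$ sites of $A_C$ are closer than $p$ there. \qed
\end{proof}

\subsection{Upper Bound for the Cells}\label{sub-cells}

Let $2\le b\le\sqrt n$, and let $R$ be a $(1/b)$-sample of $S$. \emph{The notation $\tO$ hides powers of $\log b$, not of $\log n$.}

Let $H(R)$ be the subgraph of $V_k(S)$ formed by $\Gamma$ and the contours of the sites in $R$. It retains every vertex of $V_k(S)$ that lies on it. Let $T(R)$ be its trapezoidal decomposition, with one additional wall through each anchor. The \emph{width} of a wall is the number of sites whose contours cross its relative interior. A wall of width $w$ crosses $O(w^2)$ Voronoi edges, because each crossing lies on the bisector of two of these sites. A wall is \emph{heavy} if its width exceeds $b^{9/8}$, and \emph{light} otherwise.

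\begin{lemma}\label{lem-walls}
$V_k(S)$ has $O(n^{3/2}\log^2n)$ vertices on $\Gamma$, and the expected number of trapezoids of $T(R)$ is $\tO(n^2/b)$. For every constant $d$, the expected sum of $w^d$ over the widths $w$ of all heavy walls is $O(n^2/b)$.
\end{lemma}
\begin{proof}
Cut $\Gamma$ at a point and draw each site as an $x$-monotone curve whose height is its rank along $\Gamma$. Any two of these curves cross twice, and the points where Voronoi edges meet $\Gamma$ are vertices of a single level. A level of $n$ curves that pairwise cross at most twice has $O(n^{3/2}\log^2n)$ vertices~\cite{MT,Chan08}. This is $O(n^2\log^2b/b)$, since $b\le\sqrt n$. Each of the $O(n^2)$ other vertices lies on at most three contours, so it belongs to $H(R)$ with probability at most $3/b$. There are $n$ anchors. This bounds the number of trapezoids.

Now fix a vertex of $V_k(S)$ or an anchor, and a vertical ray from it. Order the sites by the first crossing of their contours with the open ray. This order does not depend on $R$. If a wall along the ray is crossed by the contours of $w$ sites, then none of the first $w$ sites is in $R$, which has probability at most $e^{-w/b}$. The wall through an anchor runs along two rays. Hence the expected sum is at most
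$O(n^2)\sum_{w>b^{9/8}}w^de^{-w/(2b)}=O(n^2/b)$. \qed
\end{proof}

A single trapezoid may be crossed by about $b$ contours, although its top and bottom are only two edges. Treating the trapezoids separately would therefore save nothing. We group them by a tree partition in the style of Frederickson~\cite{Fre}.

\begin{lemma}\label{lem-cuts}
Let $T(R)$ have $t$ trapezoids. In $O(t)$ time we can select $O(t/b^{4/3}+|R|)$ walls, called \emph{cuts}, with the following property. Erasing all other walls leaves open discs, called \emph{cells}, each of which consists of at most $b^{4/3}$ trapezoids and has at most four cuts on its boundary.
\end{lemma}
\begin{proof}
Form the graph whose nodes are the trapezoids and whose edges are the walls. Its degrees are at most four. By Lemma~\ref{lem-topology}(ii), $H(R)$ has at most $|R|+1$ components, so its faces have at most $|R|$ holes in total. Hence a rooted spanning forest omits at most $|R|$ walls. Mark the nodes incident to the omitted walls.

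Going bottom-up, mark a node whenever the part of its subtree not yet separated by marked nodes has more than $b^{4/3}$ nodes. This adds at most $t/b^{4/3}$ marks. Close the marked set under lowest common ancestors, which at most doubles it. Select all walls of all marked trapezoids.

A marked trapezoid is a cell by itself. Any other cell is a subtree adjacent to at most two marked nodes, one above and one below. Trapezoids glued along walls in the pattern of a tree form a disc. \qed
\end{proof}

Let $t_C$ be the number of trapezoids in a cell $C$. Call $C$ \emph{heavy} if one of its cuts is heavy, and \emph{light} otherwise.

\begin{lemma}\label{lem-cells}
(i) The expected number of cuts is $\tO(n^2/b^{7/3})$. (ii) Every light cell has $|A_C|=O(b^{4/3})$, and the expected sum of $|A_C|$ over the light cells is $\tO(n^2/b)$. (iii) For every constant $d$, the expected sum of $(|A_C|+t_C)^d$ over the heavy cells is $O(n^2/b)$.
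\end{lemma}
\begin{proof}
Part (i) follows from Lemmas~\ref{lem-walls} and~\ref{lem-cuts}, because $\E|R|=n/b\le n^2/b^{7/3}$.

The boundary of $C$ consists of cuts and parts of $H(R)$. Each trapezoid has one edge of $H(R)$ as its top and one as its bottom, and its closure contains at most two vertices or anchors. Therefore $|A_C|$ is at most $O(t_C)$ plus the total width of the cuts of $C$. This gives the first bound in (ii). Each cut bounds at most two cells, so the expected sum in (ii) is $\tO(n^2/b+b^{9/8}\cdot n^2/b^{7/3})=\tO(n^2/b)$.

If the widest cut of a heavy cell has width $w$, then $|A_C|+t_C=O(b^{4/3}+w)=O(w^2)$. So (iii) follows from Lemma~\ref{lem-walls}. \qed
\end{proof}

\subsection{Conflict Lists}\label{sub-conflict}

Let $\kappa=\min\{k,n-k\}$. In this subsection and in Section~\ref{sub-sensitive}, we exchange ``closer'' and ``farther'' if $k>n/2$, so that the diagram we seek is always $V_\kappa(S)$. The exchange replaces the order $j$ of a diagram of $m$ sites by $m-j$. It preserves (F1), (F2) and the fact that each $D(p,q)$ is connected and unbounded. We will not use the connectivity of Voronoi regions in these two subsections.

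For $R\subseteq A\subseteq S$, let $M(R)$ be the trapezoidal decomposition of $V_1(R)$, with closed trapezoids. The \emph{owner} of a trapezoid $\Delta$ is the nearest site of $R$ in its interior. The \emph{conflict list} $K_\Delta$ consists of the sites of $A$ that are at least as close as the owner at some point of $\Delta$. The list $K_e$ of an edge $e$ of $V_1(R)$ is defined in the same way, using the owner on either side. If $R=\emptyset$, there is a single trapezoid $\overline\Omega$, with no owner and with list $A$. The following bound is due to Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lem-cs}
Let $|A|=m$, and let $R$ be a $\rho$-sample of $A$ with $\rho\le1/2$. For every constant $d\ge0$, the expected sum of $|K|^d$ over the lists $K$ of all trapezoids and edges is $O((\rho m+1)\rho^{-d})$.
\end{lemma}
\begin{proof}
A trapezoid or edge with list $K$ is defined by a set $D\subseteq K$ of $O(1)$ sites, and it occurs with this defining set exactly when $K\cap R=D$. The probability $\rho^{|D|}(1-\rho)^{|K|-|D|}$ is $O(e^{-\rho|K|/2})$ times the corresponding probability for a $(\rho/2)$-sample. We have $|K|^de^{-\rho|K|/2}=O(\rho^{-d})$. By (F2), a $(\rho/2)$-sample has $O(\rho m+1)$ trapezoids and edges in expectation. \qed
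\end{proof}

Call a tuple of sites of $A$, with repetitions allowed, \emph{close in $A$} if at some generic point of $\Omega$ all its members have rank at most $\kappa+1$ in $A$. A tuple of sites of $A$ that is close in $S$ is also close in $A$.

\begin{lemma}\label{lem-close}
If $|A|=m$, then $O(m\kappa^2+\kappa^3)$ triples are close in $A$.
\end{lemma}
\begin{proof}
Let $R$ be a $1/(2\kappa)$-sample of $A$, and let $x$ witness that a triple is close. With probability at least $(1-1/(2\kappa))^{\kappa+1}\ge1/4$, the sample avoids all sites of rank at most $\kappa+1$ at $x$. The triple then lies in the list of the trapezoid containing $x$. Hence there are at most $4\,\E\sum_\Delta|K_\Delta|^3$ close triples, and Lemma~\ref{lem-cs} applies. \qed
\end{proof}

\subsection{Lower Bound}\label{sub-lower}

The matching lower bound is well known and holds already in the Euclidean plane. For $n$ points in convex position, $V_k(S)$ has $k(n-k)+1$ faces~\cite{Lee}. Its unbounded faces correspond, in cyclic order, to the sets of $k$ consecutive points on the convex hull. For points on a parabola the diagram therefore reveals their sorted order. So for every $k$, computing it takes $\Omega(k(n-k)+n\log n)$ time in the algebraic computation tree model.

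\section{Algorithms}\label{sec-algorithms}

We first compute $V_k(S)$ in $O(n^2)$ expected time, which is optimal when $\kappa=\Theta(n)$. We then apply this algorithm to conflict lists to obtain the optimal bound for every $k$.

\subsection{Refinement Algorithm for Diagrams of Any Order}\label{sub-dense}

The basic step traces one contour, as in~\cite{BLPZ}.

\begin{lemma}\label{lem-trace}
Let $|A|=m$. Given $a_p$, the contour of $p$ in $V_j(A)$ can be computed in $O((m+g)\log^2m)$ expected time, where $g$ is its number of edges.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem-walk} to the arcs of $\Gamma$ and of the bisectors $B(p,q)$, $q\in A\setminus\{p\}$. Walk upward from $a_p$ to $\Gamma$, and then once along the inner side of $\Gamma$. This crosses $O(m)$ arcs. We maintain the number of sites closer than $p$, and so recognize every crossing with the contour.

At the first crossing on the vertical segment, and at every crossing next to $\Gamma$, make a detour alongside the whole curve just met and return. By Lemma~\ref{lem-topology}(ii), every curve of the contour is found. Each is followed $O(1)$ times, and a detour crosses $O(1)$ arcs per vertex. Finally, $g=O(m^2)$ by (F2). \qed
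\end{proof}

\paragraph{Algorithm.}
Assume $n\ge9$. Let $b_1=\sqrt n$ and $b_{i+1}=b_i^{2/3}$, and stop at the first index $\ell$ with $b_\ell<3$. Give each site an independent uniform priority in $[0,1]$, and let $R_i$ consist of the sites of priority at most $1/b_i$. Put $R_0=\emptyset$.

Initially we compute the anchors from $V_1(S)$, in $O(n\log n)$ expected time~\cite{KMM}. We compute the vertices on $\Gamma$ by Lemma~\ref{lem-kinetic}, in $O(n^{3/2}\log^5n)$ time. There is one initial cell $\Omega$, with list $S$ and order $k$. Stage $i$, for $1\le i\le\ell$, turns the \emph{old} cells of the previous stage into the cells of $T(R_i)$ with parameter $b_i$.

\begin{enumerate}
\item For each old cell $C$ that meets a Voronoi edge, and each $p\in A_C\cap(R_i\setminus R_{i-1})$, trace the contour of $p$ in $V_{j_C}(A_C)$ by Lemma~\ref{lem-trace}.
\item In each old cell $C$, split the traced edges at the at most four cuts of $C$. Run a plane sweep over the resulting pieces, the boundary of $C$ and its anchors. The sweep discards the pieces outside $C$ and decomposes $C$ into trapezoids. Then, along each old cut, rejoin the edges that cross it and erase the parts of the cut that are no longer walls. The result is $T(R_i)$.
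\item Select the new cuts and cells by Lemma~\ref{lem-cuts}.
\item For each new cut, take an old cell $C$ whose closure contains it. Compute the crossings of the cut with $V_{j_C}(A_C)$ by Lemma~\ref{lem-kinetic}. There are none if $\overline C$ meets no Voronoi edge.
\item For each new cell, read its list off its trapezoids and cuts, and compute its order by Lemma~\ref{lem-local}.
\end{enumerate}

After stage $\ell$ we run Steps 1 and 2 once more with $R_{\ell+1}=S$, and output $H(S)=V_k(S)$.

\begin{lemma}\label{lem-stage}
Stage $i$ is correct and takes $\tO(n^2/b^{1/12})$ expected time, where $b=b_i$.
\end{lemma}
\begin{proof}
We first check correctness. By Lemma~\ref{lem-local}, only the sites of $A_C$ have contours that meet an old cell $C$, and near $\overline C$ these agree with their contours in $V_{j_C}(A_C)$. In particular, the traced pieces and the edges on $\partial C$ all belong to one plane graph, so the sweep meets no crossings. Hence Step~2 produces $T(R_i)$. A new wall does not cross $H(R_{i-1})$, and being vertical, it does not cross an old cut. So it lies in the closure of one old cell, and Step~4 finds exactly its crossings with $V_k(S)$. Step~5 then knows every contour that meets the boundary of a new cell.

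For the running time, consider first a heavy old cell $C$. Its closure contains $O(|A_C|^2+1)$ vertices and anchors, and hence at most that order of new cuts. All work of Steps 1, 2 and 4 in $C$ is therefore polynomial in $|A_C|+t_C$. By Lemma~\ref{lem-cells}(iii), its expected total is $O(n^2/b)$.

For $i\ge2$ the old parameter is $b^{3/2}$. By Lemma~\ref{lem-cells}(ii), the light old cells satisfy
\[
|A_C|=O(b^2)\qquad\text{and}\qquad \E\sum_C|A_C|=\tO(n^2/b^{3/2}).
\]
Both bounds also hold for the initial cell, which we count as light, because $n=b_1^2$. Every structure built in a light cell has size polynomial in $b$, so all logarithmic factors are powers of $\log b$.

Given the old cells, each site outside $R_{i-1}$ enters $R_i$ with probability at most $1/b$. By (F2), the contours of $V_{j_C}(A_C)$ have $O(|A_C|^2)$ edges in total. Thus Step~1 costs $\tO(|A_C|^2/b)=\tO(b|A_C|)$ in $C$, and $\tO(n^2/b^{1/2})$ over all light cells.

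Step~2 takes $\tO(1)$ time for each traced edge, anchor and edge of $\partial C$. The sweeps deliver the pieces along each old cut in sorted order, so rejoining them takes linear time. By Lemma~\ref{lem-walls}, Steps 2 and 3 stay within $\tO(n^2/b^{1/2})$.

In Step~4, a new cut of width $w$ in a light old cell costs $\tO(b^2+w^2)$. By Lemma~\ref{lem-walls}, the heavy new cuts cost $\tO(n^2/b)$ in total. By Lemma~\ref{lem-cells}(i), the light ones cost
\[
\tO\bigl(n^2/b^{7/3}\bigr)\cdot b^{9/4}=\tO\bigl(n^2/b^{1/12}\bigr).
\]
Step~5 is linear in the output of Steps 2--4. \qed
\end{proof}

\begin{theorem}\label{thm-dense}
For every $1\le k<n$, $V_k(S)$ can be computed in $O(n^2)$ expected time.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-stage}, stage $i$ costs $O(n^2/b_i^{1/13})$. Read backwards from $b_\ell>2$, the sequence $b_i$ grows doubly exponentially, so these costs sum to $O(n^2)$. In the final round there are $O(n^2)$ light cells, each of constant size. The heavy cells cost $O(n^2)$ by Lemma~\ref{lem-cells}(iii). \qed
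\end{proof}

\subsection{Order-Sensitive Algorithm}\label{sub-sensitive}

We use the conventions of Section~\ref{sub-conflict}, with conflict lists taken in $S$. Theorem~\ref{thm-dense} computes diagrams of all orders for all subsets of $S$, so it remains available after the exchange of ``closer'' and ``farther''.

Let $\rho_i=2^{-i}/(2\kappa)$, and let $I$ be the least index $i\ge0$ with $\rho_i\le1/n$. For $h=1,\dots,4$ we draw four independent hierarchies
\[
R^h_0\supseteq R^h_1\supseteq\dots\supseteq R^h_I=\emptyset ,
\]
where $R_i^h$ for $i<I$ consists of the sites whose priority in hierarchy $h$ is at most $\rho_i$. We call $i$ the \emph{scale}. Since $\rho_in\ge1/2$, Lemma~\ref{lem-cs} gives, for every constant $d$,
\begin{equation}\label{eq-moment}
\E\sum_{\Delta\in M(R_i^h)}(1+\rho_i|K_\Delta|)^d=O(\rho_in).
\end{equation}
The same holds for edges. For $i=I$ the bound is immediate.

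\begin{lemma}\label{lem-maps}
All decompositions $M(R_i^h)$ and their conflict lists can be computed in $O(n\log n)$ expected time.
\end{lemma}
\begin{proof}
We omit $h$, and pass from scale $i+1$ to scale $i$. Assume $R_i\ne\emptyset$, as otherwise nothing changes.

\emph{Edges.} Let $\Delta\in M(R_{i+1})$ and $Q=K_\Delta\cap R_i$. At any point of $\Delta$, every site that is at least as close as the nearest site of $R_i$ belongs to $K_\Delta$. So $V_1(R_i)$ and $V_1(Q)$ agree in $\Delta$. We compute their edge portions in $\Delta$ by brute force, and test each portion against all of $K_\Delta$. A portion on the common boundary of two trapezoids is taken from the lower one. Given $R_{i+1}$, the expected cost for $\Delta$ is $|K_\Delta|(1+\rho_i|K_\Delta|)^{O(1)}$. By~\eqref{eq-moment} the total is $O(n)$. Joining the portions by the names of their endpoints, and uniting their lists, gives all edges $e$ of $V_1(R_i)$ with their lists $K_e$. A plane sweep then builds $M(R_i)$ in $O(|R_i|\log n)$ time.

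\emph{Trapezoids.} The sites of $R_i$ in the list of a trapezoid are those that define it. A site $s\notin R_i$ is in the list of a trapezoid with owner $u$ exactly when the trapezoid meets $D(s,u)$. Take each edge $e$ with $s\in K_e$, and each side of $e$ in $\Omega$, say with owner $u$. For each of the $O(1)$ components of $e\cap D(s,u)$, find one adjacent trapezoid by binary search along $e$. From all these trapezoids, run a graph search through the walls that meet $D(s,u)$.

This search reaches every trapezoid $\Delta$ that has owner $u$ and meets $D(s,u)$. Indeed, $D(s,u)$ is connected and unbounded, so a path inside it leads from $\Delta$ to the outside of $\Gamma$. The path first leaves the face containing $\Delta$ at some edge $e$, and then $s\in K_e$. Before that it crosses only walls that meet $D(s,u)$. The trapezoids along one component of $e\cap D(s,u)$ are also joined by such walls.

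The graph searches take time linear in the total size of the lists, which is $O(n)$ in expectation. If $t_e$ trapezoids are adjacent to $e$, the binary searches cost a constant times
\[
\sum_e|K_e|\log(1+t_e)\le 2\sum_e|K_e|\sqrt{t_e}\le\sum_e\bigl(\rho_i|K_e|^2+t_e/\rho_i\bigr).
\]
This has expectation $O(n)$ by~\eqref{eq-moment} and $\sum_et_e=O(|R_i|)$. Summing over the $O(\log n)$ scales proves the lemma. \qed
\end{proof}

A conflict list determines the diagram wherever its owner is not among the nearest sites. At scale $0$ this may fail on a constant fraction of the diagram, and solving all lists at all scales would be too expensive. We therefore record where all four samples of a scale fail together.

A \emph{tuple of scale $i$} is an element of $R_i^1\times\dots\times R_i^4$. For an edge $e$ of $V_\kappa(A)$, let $N(e,A)$ be the union of the sets $N_\kappa(\cdot,A)$ of the one or two faces of $\Omega$ next to $e$. At generic points $x\in\Omega$ next to the relative interior of $e$, this set equals $N_{\kappa+1}(x,A)$ if $e$ is a Voronoi edge, and $N_\kappa(x,A)$ if $e\subseteq\Gamma$.

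\paragraph{Algorithm.}
Compute all decompositions and lists by Lemma~\ref{lem-maps}. Process the scales $i=0,\dots,I$ in turn, building a set $Z_i$ of tuples of scale $i$. A trapezoid $\Delta\in M(R_i^h)$ is \emph{active} if $i=0$, or if $K_\Delta$ contains all members of some tuple of $Z_{i-1}$. For each active $\Delta$, with owner $u$, do the following.
\begin{enumerate}
\item If $|K_\Delta|>\kappa$, compute $V_\kappa(K_\Delta)$ by Theorem~\ref{thm-dense}. Report the portions in $\Delta$ of all edges $e$ with $u\notin N(e,K_\Delta)$.
\item Consider each tuple of scale $i$ with members in $K_\Delta$. Insert it into $Z_i$ if, at some generic point of $\Delta$, the owner has rank at most $\kappa+1$ in $K_\Delta$ and no member is farther than the owner.
\end{enumerate}
If $\Delta$ has no owner, Step~1 reports every edge and there are no tuples of scale $i$.

At the end, for each pair $(i,h)$, join the reported portions at common endpoints that are not vertices of the diagram. Keep the chains that start and end at vertices, remove duplicates, and order the at most three edges around each vertex. Radix sort on the names does this in time linear in $n$ and the number of portions.

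\begin{lemma}\label{lem-correct}
Every tuple in $Z_i$ is close in $S$, and the algorithm outputs $V_\kappa(S)$.
\end{lemma}
\begin{proof}
At every point of $\Delta$, all sites outside $K_\Delta$ are farther than the owner $u$. So $u$ has the same rank in $K_\Delta$ as in $S$, which proves the first claim. At a point of a reported portion, at least $\kappa$ sites of $K_\Delta$ are at least as close as $u$. Hence $N_\kappa(\cdot,S)=N_\kappa(\cdot,K_\Delta)$ near that point, and each reported portion belongs to an edge of $V_\kappa(S)$. It remains to show that no edge is missed.

For a generic point $x\in\Omega$, let $\tau_i(x)$ be the tuple formed by the nearest site of each of the four samples of scale $i$. We prove by induction on $i$:
\begin{equation}\label{eq-witness}
\text{if all four samples of scale $i$ meet $N_{\kappa+1}(x,S)$, then $\tau_i(x)\in Z_i$.}
\end{equation}
Let $u$ be the farthest member of $\tau_i(x)$, say from hierarchy $h$, and let $\Delta\in M(R_i^h)$ contain $x$. Its owner is $u$, so $K_\Delta$ contains every site that is at least as close as $u$ at $x$. If $i=0$, then $\Delta$ is active. If $i>0$, the larger samples of scale $i-1$ also meet $N_{\kappa+1}(x,S)$, so $\tau_{i-1}(x)\in Z_{i-1}$ by induction. No member of $\tau_{i-1}(x)$ is farther than $u$, so again $\Delta$ is active. Since $u\in N_{\kappa+1}(x,S)$, Step~2 inserts $\tau_i(x)$. This proves~\eqref{eq-witness}.

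Now let $e$ be an edge of $V_\kappa(S)$. Let $i$ be the least scale at which some sample $R_i^h$ avoids $N(e,S)$. It exists because $R_I^h=\emptyset$. Every trapezoid $\Delta\in M(R_i^h)$ that contains a portion of $e$ has $N(e,S)\subseteq K_\Delta$, since its owner is not in $N(e,S)$.

If $i>0$, take a generic point $x$ next to $e$. The set $N(e,S)$ is an initial segment of the order at $x$, has at most $\kappa+1$ elements, and meets all four samples of scale $i-1$. So it contains the members of $\tau_{i-1}(x)$, and this tuple is in $Z_{i-1}$ by~\eqref{eq-witness}. Therefore, whether $i=0$ or $i>0$, all these trapezoids are active. Each of them reports its portions of $e$, and the portions are joined into $e$.

Thus all edges are found. The graph is connected by Lemma~\ref{lem-topology}(iii), so the orders of the edges around the vertices determine the subdivision. \qed
\end{proof}

\begin{lemma}\label{lem-time}
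The expected cost of scale $i$, apart from Lemma~\ref{lem-maps}, is $O(n+\rho_in\log n+\rho_in\kappa^2)$.
\end{lemma}
\begin{proof}
Fix $h$ and condition on $R_i^h$. Consider a trapezoid $\Delta\in M(R_i^h)$, and put $m=|K_\Delta|$ and $y=\rho_im$.

We store each $Z_i$ in a balanced search tree. To test whether $\Delta$ is active, we scan $K_\Delta$ and look up all its tuples of scale $i-1$. The expected number of its tuples of scales $i-1$ and $i$ is $O((1+y)^4)$. So the test and the later insertions cost $O(m+(1+y)^4\log n)$. By~\eqref{eq-moment} these costs sum to $O(n+\rho_in\log n)$.

Suppose that $\Delta$ is active. Step~1 takes $O(m^2)$ expected time. Each edge is clipped in constant time, and one traversal of the faces finds those in which $u$ is among the $\kappa$ nearest sites. For Step~2 we build the arrangement of the curves $B(u,s)$, $s\in K_\Delta\setminus\{u\}$, inside $\Delta$, in $O(m^2)$ expected time~\cite{CS,Mul}. One traversal of it decides each tuple. Since $|K_\Delta\cap R_i^h|=O(1)$, the two steps together cost
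\[
O(m^2X),\qquad\text{where}\quad X=\prod_{g\ne h}\bigl(1+|K_\Delta\cap R_i^g|\bigr).
\]

If $i=0$, then $m=2\kappa y$, and the expectation is $O(\kappa^2(1+y)^5)$.

If $i>0$, then by Lemma~\ref{lem-correct}, $\Delta$ can be active only if some triple $(p_g)_{g\ne h}$ that is close in $K_\Delta$ satisfies $p_g\in R^g_{i-1}$ for all $g\neq h$. These three hierarchies are independent of $\Delta$ and of each other. So a fixed triple satisfies this condition with probability $8\rho_i^3$, and given that it does, the expectation of $X$ is $O((1+y)^3)$. By Lemma~\ref{lem-close} and $\kappa\rho_i\le1$, the expected cost for $\Delta$ is
\[
O\bigl((m\kappa^2+\kappa^3)\,\rho_i^3\,m^2(1+y)^3\bigr)=O\bigl(\kappa^2(1+y)^6\bigr).
\]
In both cases, \eqref{eq-moment} bounds the sum over all trapezoids by $O(\rho_in\kappa^2)$. \qed
\end{proof}

\begin{theorem}\label{thm-main}
For every $1\le k<n$, the \kth-order abstract Voronoi diagram of $n$ sites with bisectors of constant complexity can be computed in $O(k(n-k)+n\log n)$ expected time. This is optimal in the worst case.
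\end{theorem}
\begin{proof}
Correctness is Lemma~\ref{lem-correct}. There are $O(\log n)$ scales, and $\sum_i\rho_i\le1/\kappa$. By Lemmas~\ref{lem-maps} and~\ref{lem-time}, the expected time is $O(n\log n+n\kappa)$, and this also bounds the number of reported portions. Finally, $n\kappa\le2k(n-k)$. The lower bound is given in Section~\ref{sub-lower}. \qed
\end{proof}

\section{Conclusion}\label{sec-conclusion}

We have shown that higher-order abstract Voronoi diagrams can be built as fast as Euclidean ones, in $O(k(n-k)+n\log n)$ expected time for every $k$. Neither the lifting map nor decision trees are needed. A random set of the diagram's own contours provides separators that can be found before the rest of the diagram is known.

Our algorithm is randomized, and we leave a deterministic version for abstract diagrams open. We also rely on unbounded bisectors of constant complexity. In the city metric~\cite{GLLW} and in color Voronoi diagrams~\cite{BOP}, bisectors can be closed and complicated. The set $W_p$ may then have bounded components, which the boundary of a cell does not reveal, so Lemma~\ref{lem-local} no longer applies. Locating these components quickly is the first obstacle to extending our method to those diagrams.

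\begin{thebibliography}{99}\small

\bibitem{ABMS} P.~K. Agarwal, M.~de Berg, J.~Matou\v{s}ek, O.~Schwarzkopf. Constructing levels in arrangements and higher order Voronoi diagrams. \emph{SIAM J. Comput.} 27:654--667, 1998.

\bibitem{AGSS} A.~Aggarwal, L.~J. Guibas, J.~Saxe, P.~W. Shor. A linear-time algorithm for computing the Voronoi diagram of a convex polygon. \emph{Discrete Comput. Geom.} 4:591--604, 1989.

\bibitem{BOP} S.~W. Bae, N.~Oliver, E.~Papadopoulou. Abstract color Voronoi diagrams and circular sequences of color permutations. \emph{Proc. ESA}, 2026. arXiv:2607.05383.

\bibitem{BGH} J.~Basch, L.~J. Guibas, J.~Hershberger. Data structures for mobile data. \emph{J. Algorithms} 31:1--28, 1999.

\bibitem{BCKLPZ} C.~Bohler, P.~Cheilaris, R.~Klein, C.-H. Liu, E.~Papadopoulou, M.~Zavershynskyi. On the complexity of higher order abstract Voronoi diagrams. \emph{Comput. Geom.} 48:539--551, 2015.

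\bibitem{BKL} C.~Bohler, R.~Klein, C.-H. Liu. An efficient randomized algorithm for higher-order abstract Voronoi diagrams. \emph{Algorithmica} 81:2317--2345, 2019.

\bibitem{BLPZ} C.~Bohler, C.-H. Liu, E.~Papadopoulou, M.~Zavershynskyi. A randomized divide and conquer algorithm for higher-order abstract Voronoi diagrams. \emph{Comput. Geom.} 59:26--38, 2016.

\bibitem{Chan00} T.~M. Chan. Random sampling, halfspace range reporting, and construction of $(\le k)$-levels in three dimensions. \emph{SIAM J. Comput.} 30:561--575, 2000.

\bibitem{Chan08} T.~M. Chan. On levels in arrangements of curves, III: further improvements. \emph{Proc. SoCG}, 2008.

\bibitem{CCZ} T.~M. Chan, P.~Cheng, D.~W. Zheng. An optimal algorithm for higher-order Voronoi diagrams in the plane: the usefulness of nondeterminism. \emph{Proc. SODA}, 2024. arXiv:2310.15363.

\bibitem{CE} B.~Chazelle, H.~Edelsbrunner. An improved algorithm for constructing $k$th-order Voronoi diagrams. \emph{IEEE Trans. Comput.} 36:1349--1354, 1987.

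\bibitem{CS} K.~L. Clarkson, P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4:387--421, 1989.

\bibitem{Fre} G.~N. Frederickson. Ambivalent data structures for dynamic 2-edge-connectivity and $k$ smallest spanning trees. \emph{SIAM J. Comput.} 26:484--538, 1997.

\bibitem{GLLW} A.~Gemsa, D.~T. Lee, C.-H. Liu, D.~Wagner. Higher order city Voronoi diagrams. \emph{Proc. SWAT}, 2012. arXiv:1204.4374.

\bibitem{HP} S.~Har-Peled. Taking a walk in a planar arrangement. \emph{SIAM J. Comput.} 30:1341--1367, 2000.

\bibitem{JP} K.~Junginger, E.~Papadopoulou. Deletion in abstract Voronoi diagrams in expected linear time and related problems. \emph{Discrete Comput. Geom.} 69, 2023. arXiv:1803.05372.

\bibitem{Klein} R.~Klein. \emph{Concrete and Abstract Voronoi Diagrams}. LNCS 400, Springer, 1989.

\bibitem{KMM} R.~Klein, K.~Mehlhorn, S.~Meiser. Randomized incremental construction of abstract Voronoi diagrams. \emph{Comput. Geom.} 3:157--184, 1993.

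\bibitem{Lee} D.~T. Lee. On $k$-nearest neighbor Voronoi diagrams in the plane. \emph{IEEE Trans. Comput.} 31:478--487, 1982.

\bibitem{Liu} C.-H. Liu. Optimal planar $k$ nearest neighbors queries for additively weighted Euclidean distances and convex metrics. arXiv:2610.17430, 2026.

\bibitem{MT} A.~Marcus, G.~Tardos. Intersection reverse sequences and geometric applications. \emph{J. Combin. Theory Ser. A} 113:675--691, 2006.

\bibitem{MMR} K.~Mehlhorn, S.~Meiser, R.~Rasch. Furthest site abstract Voronoi diagrams. \emph{Int. J. Comput. Geom. Appl.} 11:583--616, 2001.

\bibitem{Mul} K.~Mulmuley. A fast planar partition algorithm, II. \emph{J. ACM} 38:74--103, 1991.

\bibitem{Ramos} E.~A. Ramos. On range reporting, ray shooting and $k$-level construction. \emph{Proc. SoCG}, 1999.

\bibitem{SA} M.~Sharir, P.~K. Agarwal. \emph{Davenport--Schinzel Sequences and Their Geometric Applications}. Cambridge University Press, 1995.

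\end{thebibliography}

\end{document}
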